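\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tf}{\textsc{f}}
\newcommand{\tL}{\widetilde L}
\newcommand{\hW}{\widehat W}
\DeclareMathOperator{\var}{Var}

\title[Very strong disorder and marginal relevance]
{Very strong disorder in dimension $1+2$ and marginal relevance for pinning,
without change of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
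We give short proofs of the two principal results of Lacoin's thesis. The
directed polymer in dimension $1+2$ has negative free energy at every
temperature, and arbitrarily weak disorder shifts the critical point of the
pinning model with exponent $\alpha=1/2$. The proofs cover general environments,
improve the bounds of the thesis, and use neither a change of measure nor a
decomposition over coarse-grained trajectories. For the polymer, one application
of H\"older's inequality shows that the renewal equation for second moments has
a counterpart, an inequality, for moments of order $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The directed polymer and very strong disorder}

In both models of this paper a directed random path collects weights from the
sites that it visits. Each site $z$ carries an independent copy $\omega_z$ of a
variable $\omega$ with mean $0$ and variance $1$. We write $\bbP$ for the law of
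this environment, and we suppose that $\lambda(\beta):=\log\bbE e^{\beta\omega}$
is finite on an interval $[0,B]$ with $0<B<\infty$. At inverse temperature
$\beta$ we set
\[
 \eta_z:=e^{\beta\omega_z-\lambda(\beta)},\qquad \xi_z:=\eta_z-1,\qquad
 \sigma^2:=\bbE\,\xi_z^2 .
\]

Let $S$ be the simple random walk on $\Z^d$ started at $0$, with law $\bP$. The
normalized partition function and the free energy of the directed polymer are
\begin{equation}\label{eq:p}
 W_n:=\bE\prod_{i=1}^n\eta_{i,S_i},\qquad
 p(\beta):=\lim_{n\to\infty}\frac1n\bbE\log W_n=\sup_{n\ge1}\frac1n\bbE\log W_n .
\end{equation}
The limit is a supremum because $\bbE\log W_n$ is superadditive, by the Markov
property and Jensen's inequality. It is known that $p(\beta)$ is also the almost
sure limit of $n^{-1}\log W_n$, and that it is non-positive and non-increasing in
$\beta$ \cite{CSY,CY}. One speaks of \emph{very strong disorder} when
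$p(\beta)<0$, and $\bar\beta_c(d):=\sup\{\beta:\,p(\beta)=0\}$ is the
corresponding critical point.

\subsection{The pinning model and marginal disorder}

Now let $\bP$ be the law of a recurrent renewal process
$\tau=\{0=\tau_0<\tau_1<\cdots\}$ with
\begin{equation}\label{eq:K}
 K(n):=\bP(\tau_1=n)=L(n)\,n^{-3/2},\qquad n\ge1,
\end{equation}
where $L$ is positive and slowly varying. Pinning of the simple random walk in
dimension $1+1$ corresponds to an $L$ with a positive limit. For real $h$ set
\[
 Z^h_N:=\bE\Big[\prod_{i\in\tau\cap[1,N]}e^h\eta_i\ ;\ N\in\tau\Big],\qquad
 \tf(\beta,h):=\lim_{N\to\infty}\frac1N\bbE\log Z_N^h .
\]
The limit exists, is non-negative, and is non-decreasing in $h$ \cite{G}. The
critical point $h_c(\beta):=\sup\{h:\,\tf(\beta,h)=0\}$ satisfies
$h_c(\beta)\ge h_c(0)=0$, and disorder is called \emph{relevant} if the
inequality is strict for all $\beta>0$. Among the tails $n^{-1-\alpha}$, the
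value $\alpha=1/2$ in \eqref{eq:K} is the marginal one, which the Harris
criterion leaves undecided. The answer depends on
\[
 \tL(n):=\sum_{m=1}^n\frac1{m\,L(m)^2}.
\]

\subsection{Review of the known results}

For $d\le2$, Carmona and Hu \cite{CH} and Comets, Shiga and Yoshida \cite{CSY}
showed that $W_n\to0$ for every $\beta>0$. Comets and Vargas \cite{CV} then
obtained $\bar\beta_c(1)=0$. For pinning, relevance for $\alpha>1/2$ was
established in \cite{DGLT,AZ}. The two marginal cases are the results singled out
in the abstract of Lacoin's thesis \cite{Thesis}.

\begin{enumerate}
\item In dimension $1+2$ one has
$-\exp(-1/(c\beta^2))\le p(\beta)\le-\exp(-c/\beta^4)$ for small $\beta$, and so
$\bar\beta_c(2)=0$ (\cite[Ch.~7, Th.~1.6]{Thesis}, published in \cite{L}).
\item For pinning, disorder is relevant when $L(n)=o((\log n)^{1/2-\epsilon})$,
with the bound on $h_c(\beta)$ recalled in Remark~\ref{rem:thesis}. If $L$ has a
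positive limit, this bound is $\exp(-c_b\beta^{-b})$ for any $b>2$
(\cite[Ch.~5, Th.~1.7]{Thesis}, joint work with Giacomin and Toninelli
\cite{GLT1,GLT2}).
\end{enumerate}

Both statements have since been sharpened. For the polymer, Nakashima \cite{N}
replaced the exponent $4$ by $2+\epsilon$, and Berger and Lacoin \cite{BL1} proved
that $\beta^2\log|p(\beta)|\to-\pi$. The work of Berger, Caravenna and Turchi
\cite{BCT} and of Berger and Nakajima \cite{BN} gives
$|p(\beta)|\asymp e^{-\pi/\sigma^2}$. For pinning, Berger and Lacoin \cite{BL2}
proved that disorder is relevant exactly when $\tL$ is unbounded, and they found
the asymptotics of $\log h_c(\beta)$.

To our knowledge, all the existing proofs of $\bar\beta_c(2)=0$ and of marginal
relevance follow the scheme of the thesis. A coarse graining reduces the problem
to a fractional moment in one box. A change of measure then penalizes a statistic
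of the environment in that box, typically a multilinear form, and this statistic
has to be controlled under both the original and the size-biased law. The most
recent simplification that we know of is due to Berger and Cottini \cite{BC}, for
Gaussian environments. It keeps the scheme and chooses a statistic for which
second moment estimates suffice.

\subsection{Statement of the results}

We prove (1) and (2) by a different and much shorter route, in the following
stronger forms.

\begin{theorem}\label{th:pol}
Let $d=2$. There are positive constants $C$ and $\beta_0$ such that
\begin{equation}\label{eq:pol}
 -\exp\Big(-\frac1{C\beta^2}\Big)\le p(\beta)\le-\exp\Big(-\frac C{\beta^2}\Big)
 \qquad\text{for }0<\beta\le\beta_0 .
\end{equation}
In particular $\bar\beta_c(2)=0$, and $p$ is not analytic at $0$.
\end{theorem}

\begin{theorem}\label{th:pin}
Assume \eqref{eq:K}, and that $\lambda(\beta)<\infty$ for all $\beta>0$. For every
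$\beta_0>0$ there is a constant $C$ such that, for all $\beta\in(0,\beta_0]$ and
all integers $n\ge1$,
\begin{equation}\label{eq:pin}
 \beta^2\tL(n)\ge C\quad\Longrightarrow\quad h_c(\beta)\ge\frac1n .
\end{equation}
In particular disorder is relevant whenever $\tL$ is unbounded. If $L$ has a
positive limit, then $h_c(\beta)\ge\exp(-C'/\beta^2)$ on $(0,\beta_0]$ for some
$C'$.
\end{theorem}

\begin{rem}\label{rem:thesis}
The full statement of (2) is as follows. Suppose that
$L(n)=o((\log n)^{1/2-\epsilon})$ with $\epsilon\in(0,1/2]$. For every $\beta_0$
and every integer $q>1/(2\epsilon)$ there is $A$ such that $h_c(\beta)\ge1/k$ on
$(0,\beta_0]$, where $k$ is the least integer with
\[
 \beta^{2q}\,\tL(k)^{q-1}L(k)^{-2}\ge A^{q-1}.
\]
(The thesis defines $\tL$ by an integral comparable to our sum, which only changes
$A$.) This follows from Theorem~\ref{th:pin}. Indeed $k$ is finite, because
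$\tL(n)^{q-1}L(n)^{-2}\ge(\log n)^{2\epsilon q-1}$ for large $n$. The terms with
$m\ge k/2$ give $\tL(k)\ge cL(k)^{-2}$, and so $(\beta^2\tL(k))^q\ge cA^{q-1}$.
Since $q\ge2$, we may apply \eqref{eq:pin} with $n=k$ once $A$ is large.
\end{rem}

\begin{rem}
What is new here is the proof. The results of \cite{BL1,BL2,BCT,BN} are more
precise than ours, and our argument does not recover their sharp constants.
\end{rem}

\subsection{Method and organization of the paper}

We fix the endpoint of the path, reveal the environment in chronological order,
and follow a fractional moment of the resulting martingale, summed over all
endpoints. Each step lowers this sum by a quadratic term. H\"older's inequality
bounds that term from below by a \emph{negative} power of the fractional moment
of a shorter system. Decay that has already occurred therefore speeds up further
decay, and this feedback is enough in the marginal cases.

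Several ingredients come from earlier work. Lemma~\ref{lem:step} is a version of
the estimate applied to $W_n$ in \cite{CH,CSY} to prove that $W_n\to0$. Fractional
moments summed over the endpoint appear in \cite{CV}. Proving delocalization by
bounding $\bbE(Z^h_N)^\theta$ is the idea of \cite{T,DGLT}. The lower bound in
\eqref{eq:pol} follows the strategy of \cite{L}. We have not found
Proposition~\ref{prop:ren}, or its analogue \eqref{eq:flow} for pinning, in the
literature.

Section~\ref{sec:step} contains the one lemma common to both models.
Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two halves of
Theorem~\ref{th:pol}, and Section~\ref{sec:pin} proves Theorem~\ref{th:pin}. The
positive constants $c$ and $C$ may change from line to line. They depend only on
the law of $\omega$ and, in Section~\ref{sec:pin}, on $L$ and $\beta_0$.

\section{A preliminary computation}\label{sec:step}

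For $\beta>0$ with $\lambda(3\beta)<\infty$, define
$\kappa:=\sigma^4/(16\sigma^2+8\,\bbE|\xi|^3)$. As $\beta\to0$ we have
$\xi/\beta\to\omega$. For $\beta\le B/4$, both $\xi^2/\beta^2$ and
$|\xi|^3/\beta^2$ are at most $C(1+\omega^2)\max(1,e^{3B\omega/4})$. Dominated
convergence gives
\begin{equation}\label{eq:kappa}
 \sigma^2\sim\beta^2\quad\text{and}\quad\kappa\sim\beta^2/16
 \qquad\text{as }\beta\to0 .
\end{equation}

\begin{lemma}\label{lem:step}
Let $M>0$, and let $(a_y)$ be finitely many non-negative numbers with
$\sum_ya_y\le M$. For $\theta\in\{1/2,3/4\}$,
\[
 \bbE\Big(M+\sum_ya_y\xi_y\Big)^\theta\le M^\theta-\kappa\,M^{\theta-2}\sum_ya_y^2 .
\]
\end{lemma}

\begin{proof}
By homogeneity take $M=1$. Put $X=\sum a_y\xi_y$, $I=\sum a_y^2$ and
$R=\sqrt{1+X}$. Then $\bbE X^2=\sigma^2I$, $\bbE X^3\le I\,\bbE|\xi|^3$ and
$\bbE(R-1)^2=2(1-\bbE R)$. Since $X=(R-1)(R+1)$ and $(R+1)^2\le4+2X$, the
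Cauchy--Schwarz inequality gives
\[
 \sigma^4I^2\le\bbE(R-1)^2\;\bbE\big[X^2(R+1)^2\big]
 \le2(1-\bbE R)\,\big(4\sigma^2+2\,\bbE|\xi|^3\big)I .
\]
Hence $\bbE R\le1-2\kappa I$, which settles $\theta=1/2$. For $\theta=3/4$ use
$R^{3/2}\le(R+R^2)/2$.
\end{proof}

\section{Proof of the upper bound in Theorem~\ref{th:pol}}\label{sec:upper}

\subsection{A renewal inequality}

Let $g_n(x):=\bP(S_n=x)$, and for $n\ge1$ set
\[
 \hW_n(x):=\bE\Big[\prod_{i=1}^{n-1}\eta_{i,S_i}\ ;\ S_n=x\Big],\quad
 b_n:=\Big(\sum_x\bbE\,\hW_n(x)^{1/2}\Big)^{-2},\quad
 v_n:=\Big(\sum_xg_n(x)^{1/2}\Big)^{-2}.
\]

\begin{proposition}\label{prop:ren}
In any dimension, if $\beta>0$ and $\lambda(3\beta)<\infty$, then for all $n\ge1$
\begin{equation}\label{eq:ren}
 b_n\ge v_n+2\kappa\sum_{t=1}^{n-1}b_t\,v_{n-t}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $n$, and let $x$ range over the support of $g_n$. For $1\le t\le n$ put
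\[
 a_t(x,y):=\hW_t(y)\,g_{n-t}(x-y),\qquad M_t(x):=\sum_ya_t(x,y)>0,\qquad
 G_t:=\sum_x\bbE\,M_t(x)^{1/2}.
\]
Thus $M_t(x)$ is $\hW_n(x)$ with all weights at times $\ge t$ replaced by $1$. In
particular $G_1^{-2}=v_n$ and $G_n^{-2}=b_n$. For $t<n$ we have
$M_{t+1}(x)=M_t(x)+\sum_ya_t(x,y)\xi_{t,y}$, and $a_t$ depends only on the
environment before time $t$. Lemma~\ref{lem:step}, applied conditionally, gives
\[
 G_t-G_{t+1}\ge\kappa\sum_{x,y}\bbE\big[a_t^2M_t^{-3/2}\big].
\]
By definition, $\sum_{x,y}\bbE\,a_t^{1/2}=(b_tv_{n-t})^{-1/2}$. H\"older's
inequality with exponents $3$ and $3/2$ now yields
\[
 G_t^3=\Big(\sum_{x,y}\bbE\big[a_tM_t^{-1/2}\big]\Big)^3
 \le\Big(\sum_{x,y}\bbE\big[a_t^2M_t^{-3/2}\big]\Big)
    \Big(\sum_{x,y}\bbE\,a_t^{1/2}\Big)^2
 \le\frac{G_t-G_{t+1}}{\kappa\,b_tv_{n-t}} .
\]
Since $z\mapsto z^{-2}$ is convex,
\[
 G_{t+1}^{-2}-G_t^{-2}\ge2G_t^{-3}(G_t-G_{t+1})\ge2\kappa\,b_tv_{n-t}.
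\]
Summing over $t=1,\dots,n-1$ gives \eqref{eq:ren}.
\end{proof}

\begin{rem}
The same martingale shows that $b'_n:=\sum_x\bbE\,\hW_n(x)^2$ and
$v'_n:=\sum_xg_n(x)^2$ satisfy the classical renewal equation
$b'_n=v'_n+\sigma^2\sum_{t<n}b'_tv'_{n-t}$. The sequences $b'_n$ and $b_n$ are the
cases $\theta=2$ and $\theta=1/2$ of $(\sum_x\bbE\,\hW_n(x)^\theta)^{1/(\theta-1)}$.
\end{rem}

\subsection{From the renewal inequality to the free energy}

Suppose that the integer $m$ satisfies
\begin{equation}\label{eq:m}
 2\kappa\,(v_1+\dots+v_m)\ge e .
\end{equation}
For $n>m$, \eqref{eq:ren} gives $b_n\ge e\min(b_{n-m},\dots,b_{n-1})$. By
induction, $b_n\ge e^{n/m-1}\min(b_1,\dots,b_m)$ for all $n$. As
$W_{n-1}=\sum_x\hW_n(x)$, Jensen's inequality and the subadditivity of the square
root give
\[
 \bbE\log W_{n-1}\le2\log\bbE\,W_{n-1}^{1/2}\le-\log b_n .
\]
Therefore \eqref{eq:m} implies $p(\beta)\le-1/m$.

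It remains to estimate $v_n$. For $d=1$, by the Cauchy--Schwarz inequality,
\[
 \frac1{v_n}\le\sum_{x\in\Z}g_n(x)\Big(1+\frac{x^2}n\Big)\,
 \sum_{x\in\Z}\Big(1+\frac{x^2}n\Big)^{-1}\le2\,(1+\pi\sqrt n)\le9\sqrt n .
\]
For $d=2$, the sum and the difference of the two coordinates of $S$ are
independent simple random walks on $\Z$, so $v_n\ge1/(81n)$. Thus \eqref{eq:m}
holds for $m=\lceil\exp(111/\kappa)\rceil$. In view of \eqref{eq:kappa}, this
proves the upper bound in \eqref{eq:pol}. \qed

\begin{rem}
For $d=1$, condition \eqref{eq:m} holds with $m$ of order $\beta^{-4}$. The same
lines thus give the bound $p(\beta)\le-c\beta^4$ of \cite{L} in dimension $1+1$.
\end{rem}

\section{Proof of the lower bound in Theorem~\ref{th:pol}}\label{sec:lower}

As in \cite{L}, we combine a bound on $\bbE W_n^2$ with one on $\var\log W_n$. Let
$\beta$ be small and $n:=\lfloor\exp(1/(3\beta^2))\rfloor$. Two independent walks
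$S,S'$ meet at time $i$ with probability $(4^{-i}\binom{2i}i)^2\le1/i$. Expanding
the product below, and using the Markov property and \eqref{eq:kappa}, we get
\[
 \bbE W_n^2=\bE^{\otimes2}\prod_{i=1}^n\big(1+\sigma^2\ind_{\{S_i=S_i'\}}\big)
 \le\sum_{k\ge0}\big(\sigma^2(1+\log n)\big)^k\le2 .
\]
By the Paley--Zygmund inequality, $\bbP(W_n\ge1/2)\ge1/8$.

Let $W_n^{(t)}$ be $W_n$ with the weights at time $t$ replaced by $1$. Then
$U_t:=W_n/W_n^{(t)}=\sum_y\mu_y\eta_{t,y}$ for a probability vector $\mu$ that is
independent of these weights, and
\[
 \sum_y\mu_y\log\eta_{t,y}\le\log U_t\le\sum_y\mu_y\xi_{t,y}.
\]
Hence $\bbE(\log U_t)^2\le\bbE(\log\eta)^2+\sigma^2\le1$. The Efron--Stein
inequality \cite[Th.~3.1]{BLM} states that $\var f\le\sum_t\bbE(f-f_t)^2$, for a
square integrable function $f$ of independent variables and any functions $f_t$
not depending on the $t$-th one. Applied to the $n$ time slices, it gives
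$\var\log W_n\le n$.

By Chebyshev's inequality, $\bbP(\log W_n\ge\bbE\log W_n+3\sqrt n)\le1/9<1/8$.
Consequently $\bbE\log W_n\ge-\log2-3\sqrt n$, and \eqref{eq:p} gives
\[
 p(\beta)\ge-4n^{-1/2}\ge-\exp\big(-1/(7\beta^2)\big).
\]
This completes the proof of \eqref{eq:pol}. The upper bound and the monotonicity
of $p$ give $\bar\beta_c(2)=0$. Finally, $p(\beta)$ is non-zero but vanishes faster
than every power of $\beta$, so $p$ is not analytic at $0$. \qed

\section{Proof of Theorem~\ref{th:pin}}\label{sec:pin}

Fix $\beta_0$ and let $0<\beta\le\beta_0$. By \eqref{eq:kappa} and continuity in
$\beta$,
\begin{equation}\label{eq:kappa2}
 \kappa/(1+\sigma^2)\ge c\beta^2 .
\end{equation}
Write $u(n):=\bP(n\in\tau)$. We use two standard facts, neither of which involves
the disorder. For all integers $m,n\ge1$,
\begin{equation}\label{eq:facts}
 \frac{L(m)}{L(n)}\le C\max\Big(\frac mn,\frac nm\Big)^{1/10}
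 \qquad\text{and}\qquad
 \frac c{\sqrt n\,L(n)}\le u(n)\le\frac C{\sqrt n\,L(n)} .
\end{equation}
The first is Potter's bound \cite[Th.~1.5.6]{BGT}. The second follows from the
renewal theorem $u(n)\sim(2\pi\sqrt nL(n))^{-1}$, valid under \eqref{eq:K}
\cite[Th.~B]{D}.

\subsection{Reduction to the case $h=0$}

Set $Z_N:=Z_N^0$ for $N\ge1$, with $Z_0:=1$ and $Z_N:=0$ for $N<0$. We use moments
of order $3/4$, because the power $1/2$ of the tail \eqref{eq:K} is not summable.

\begin{proposition}\label{prop:sum}
There are constants $C_0$ and $C$ such that $\beta^2\tL(n)\ge C_0$ implies
\[
 \Sigma:=\sum_{N\ge1}\bbE\,Z_N^{3/4}\le C\,n^{7/10}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:pin} from Proposition~\ref{prop:sum}]
Let $h=1/n$ and $\varepsilon:=e^h-1\le2/n$. Writing $e^h=1+\varepsilon$ at each
point of $\tau\cap[1,N-1]$ and expanding, we obtain
\[
 Z_N^h=e^h\sum_{k\ge1}\varepsilon^{k-1}
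 \sum_{0=n_0<\dots<n_k=N}\ \prod_{i=1}^kZ_{n_{i-1},n_i},
\]
where $Z_{a,b}$ is the copy of $Z_{b-a}$ built on $\eta_{a+1},\dots,\eta_b$. The
factors in each product are independent, and $z\mapsto z^{3/4}$ is subadditive, so
\[
 \sum_{N\ge1}\bbE\,(Z_N^h)^{3/4}\le
 e^{3h/4}\,\Sigma\sum_{k\ge0}\big(\varepsilon^{3/4}\Sigma\big)^k .
\]
If $\beta^2\tL(n)\ge C_0$, then $\varepsilon^{3/4}\Sigma\le Cn^{-1/20}$, which is
less than $1$ when $n$ exceeds a constant $n_*$. In that case
$\bbE(Z_N^h)^{3/4}$ is bounded in $N$, and Jensen's inequality gives
$\tf(\beta,h)=0$. Hence \eqref{eq:pin} holds with any constant larger than $C_0$
and $\beta_0^2\tL(n_*)$. The last assertion of the theorem follows because
$\tL(n)\ge c\log n$ when $L$ is bounded.
\end{proof}

\subsection{An inequality between consecutive scales}

Let $\cF_t:=\sigma(\eta_1,\dots,\eta_t)$, which is trivial for $t\le0$. Fix a
positive multiple $T$ of $4^n$, and for $r\ge0$ define
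\[
 M_r(N):=\bbE\big[Z_N\,\big|\,\cF_{N-r}\big],\qquad
 G_r:=\sum_{N=1}^T\bbE\,M_r(N)^{3/4}.
\]
The sequence $G_r$ is positive, and it is non-decreasing by Jensen's inequality.
We must bound $G_0$ uniformly in $T$.

The polymer visits one site at every time, whereas $\tau$ can jump over long
intervals. For this reason we reveal the environment one scale at a time. Let
$s\le n$ be a power of $4$, and put $J:=T/s$,
\[
 B_j:=\{js+1,\dots,(j+1)s\},\qquad Y_j:=\sum_{y\in B_j}Z_y,\qquad
 \Phi_s:=s^{1/4}\sum_{j=0}^{J-3}\bbE\,Y_j^{3/4}.
\]
Note that $Y_{-1}=1$ and $Y_j=0$ for $j<-1$. The first lemma below replaces the
identity $M_t=\sum_ya_t$ of Section~\ref{sec:upper}. The second is the H\"older
step.

\begin{lemma}\label{lem:A}
There is a constant $C_1$ such that $G_{4s}\le C_1\,(s^{7/10}+\Phi_s)$.
\end{lemma}

\begin{lemma}\label{lem:B}
There is a constant $C_2$ such that
\[
 \Phi_s\le C_2\,G_{4s}^{1/4}\,
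 \big(\beta^{-2}L(s)^2\,(G_{4s}-G_s)\big)^{3/20}\,G_0^{3/5}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:sum} from Lemmas~\ref{lem:A}
and~\ref{lem:B}]
Suppose that $G_0>2C_1n^{7/10}$. Since $G_{4s}\ge G_0$, Lemma~\ref{lem:A} gives
$G_{4s}\le2C_1\Phi_s$ for every $s=4^k\le n$. We insert Lemma~\ref{lem:B}, divide
by $G_{4s}^{1/4}$ and raise to the power $20/3$. The result is
$G_{4s}^5\le C\beta^{-2}L(s)^2(G_{4s}-G_s)\,G_0^4$. Since $z\mapsto z^{-4}$ is
convex,
\begin{equation}\label{eq:flow}
 G_s^{-4}-G_{4s}^{-4}\ge4\,G_{4s}^{-5}\,(G_{4s}-G_s)
 \ge c\,\beta^2L(s)^{-2}\,G_0^{-4}.
\end{equation}
By \eqref{eq:facts}, $L(s)^{-2}\ge c\sum_{s\le m<4s}m^{-1}L(m)^{-2}$. Summing
\eqref{eq:flow} over $s=4^k\le n$, we find
\[
 G_0^{-4}\ge G_1^{-4}\ge c\,\beta^2\tL(n)\,G_0^{-4}.
\]
This is impossible if $\beta^2\tL(n)\ge C_0:=2/c$. In that case
$G_0\le2C_1n^{7/10}$, and we let $T\to\infty$.
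\end{proof}

\subsection{Proof of Lemma~\ref{lem:A}}

Let $\zeta$ be the first point of $\tau$ in $[4s,\infty)$, so that
$\bP(\zeta=r)=\sum_{0\le i<4s}u(i)K(r-i)$ for $r\ge4s$. For $N\ge4s$, decompose a
trajectory ending at $N$ according to its last point $N-r$ in $[0,N-4s]$ and its
next point $N-i$. Together with the trivial case $N<4s$, this gives
\begin{equation}\label{eq:over}
 M_{4s}(N)=u(N)\ind_{\{N<4s\}}+\sum_{r\ge4s}\bP(\zeta=r)\,Z_{N-r}.
\end{equation}

By \eqref{eq:facts}, $\sum_{i<4s}u(i)\le C\sqrt s/L(s)$. Also
$K(r-i)\le CL(s)s^{-3/2}(s/r)^{7/5}$ when $r\ge8s$ and $i<4s$. Therefore
\[
 \pi_k:=\bP\big(ks\le\zeta<(k+1)s\big)\le Ck^{-7/5}\qquad(k\ge4),
\]
the bound being trivial for $k<8$. In particular $\sum_k\pi_k^{3/4}\le C$.

Call $X_N$ the sum over $r$ in \eqref{eq:over}. If $ks\le r<(k+1)s$, then
$B_j-r\subset B_{j-k-1}\cup B_{j-k}$. Using first the concavity and then the
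subadditivity of $z\mapsto z^{3/4}$, we get
\[
 \sum_{N\in B_j}X_N^{3/4}\le s^{1/4}\Big(\sum_{N\in B_j}X_N\Big)^{3/4}
 \le s^{1/4}\sum_{k\ge4}\pi_k^{3/4}\big(Y_{j-k-1}^{3/4}+Y_{j-k}^{3/4}\big).
\]
Summing over $0\le j<J$ and taking expectations gives
$\sum_{N=1}^T\bbE X_N^{3/4}\le C(s^{1/4}+\Phi_s)$. Finally, $u(N)\le CN^{-2/5}$ by
\eqref{eq:facts}, so the first term in \eqref{eq:over} contributes at most
$Cs^{7/10}$ to $G_{4s}$. \qed

\subsection{Proof of Lemma~\ref{lem:B}}

Fix $0\le j\le J-3$ and $N\in B_{j+2}$. Write $M_r=M_r(N)$, and set
\[
 M_*:=\max_{s\le r\le4s}M_r,\qquad V:=M_*^{-5/4}\sum_{y\in B_j}Z_y^2 .
\]
The sequence $M_{4s},M_{4s-1},\dots,M_s$ is a positive martingale. Doob's
inequality gives $\bbP(M_*\ge tM_{4s}\mid\cF_{N-4s})\le1/t$, and integrating this
tail yields
\begin{equation}\label{eq:doob}
 \bbE\,M_*^{3/4}\le4\,\bbE\,M_{4s}^{3/4}.
\end{equation}

Let $y\in B_j$ and $r:=N-y$, so that $s<r<3s$. The trajectories through $y$
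contribute $a:=u(r)Z_y/\eta_y$ to $M_{r+1}$. Thus $a$ is $\cF_{y-1}$-measurable,
$a\le M_{r+1}$, and $M_r=M_{r+1}+a\,\xi_y$. By Lemma~\ref{lem:step}, and because
$\eta_y$ is independent of $\cF_{y-1}$,
\[
 \bbE\,M_{r+1}^{3/4}-\bbE\,M_r^{3/4}\ge\kappa\,\bbE\big[a^2M_{r+1}^{-5/4}\big]
 =\frac{\kappa\,u(r)^2}{1+\sigma^2}\,\bbE\big[Z_y^2M_{r+1}^{-5/4}\big].
\]
For the other values of $r\in[s,4s)$ the left side is non-negative. Summing over
$r$, and using \eqref{eq:kappa2} and \eqref{eq:facts}, we obtain
\begin{equation}\label{eq:V}
 \bbE\,V\le C\beta^{-2}sL(s)^2\,\big(\bbE\,M_{4s}^{3/4}-\bbE\,M_s^{3/4}\big).
\end{equation}

H\"older's inequality on $B_j$ gives
$Y_j\le(\sum Z_y^2)^{1/5}(\sum Z_y^{3/4})^{4/5}$, that is,
\[
 Y_j^{3/4}\le\big(M_*^{3/4}\big)^{1/4}\;V^{3/20}\;
 \Big(\sum_{y\in B_j}Z_y^{3/4}\Big)^{3/5}.
\]
Take expectations and sum over all pairs $(j,N)$. Each $j$ occurs $s$ times, and
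each $N\le T$ occurs at most once. Since $\frac14+\frac3{20}+\frac35=1$, H\"older's
inequality together with \eqref{eq:doob} and \eqref{eq:V} gives
\[
 s^{3/4}\Phi_s\le(4G_{4s})^{1/4}\,
 \big(C\beta^{-2}sL(s)^2(G_{4s}-G_s)\big)^{3/20}\,(sG_0)^{3/5}.
\]
The powers of $s$ cancel, and the lemma follows. \qed

\end{document}
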